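\documentclass[reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic profile for the H\'enon equation]{A short proof of the asymptotic profile of the radial solutions of the H\'enon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $u_\alpha$ be the radial solution with $m$ nodal sets, positive at the origin, of
\[
-\Delta u=|x|^\alpha|u|^{p-1}u\ \ \text{in}\ B^N,\qquad u=0\ \ \text{on}\ \partial B^N,
\]
where $B^N$ is the unit ball of $\R^N$, $N\ge3$ and $p>1$. Leite da Silva and Moreira dos Santos proved that a rescaling of $u_\alpha$ tends, as $\alpha\to\infty$, to the corresponding solution of the Lane-Emden equation in the unit disc. We give an elementary proof of their theorem, based on scaling and on one application of Gronwall's inequality. It yields convergence in $C^2$ up to the origin, at the optimal rate $1/\alpha$. The asymptotics of the zeros, of the local extrema and of the energy are then read off from the profile.
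\end{abstract}

\maketitle

\section{Introduction}

The equation introduced by H\'enon \cite{henon} in the study of stellar clusters has become a standard model for symmetry breaking and concentration. When the exponent of its weight is large, least energy solutions are not radial \cite{SSW} and concentrate near a boundary point \cite{BW}. Radial solutions behave differently: they blow up in the whole ball, and their shape is governed by a problem in dimension two. The purpose of this note is to prove this last fact by elementary means.

The problem under study is
\begin{equation}\label{P}
\left\{
\begin{aligned}
-\Delta u&=|x|^\alpha|u|^{p-1}u &&\text{in } B^N,\\
u&=0 &&\text{on } \partial B^N,
\end{aligned}
\right.\tag{$P_\alpha$}
\end{equation}
with $N\ge3$, $p>1$ and $\alpha>0$, where $B^N$ stands for the open unit ball of $\R^N$. Its limit problem is
\begin{equation}\label{L}
-\Delta w=|w|^{p-1}w\ \ \text{in } B^2,\qquad w=0\ \ \text{on } \partial B^2. \tag{$L$}
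\end{equation}

Fix an integer $m\ge1$. If $p<\frac{N+2+2\alpha}{N-2}$, and so for all large $\alpha$, problem \eqref{P} has exactly one radial solution $u_\alpha\in C^2(\overline{B^N})$ with $m$ nodal sets and $u_\alpha(0)>0$; see \cite{nagasaki}. Likewise, \eqref{L} has exactly one radial solution $w\in C^2(\overline{B^2})$ with $m$ nodal sets and $w(0)>0$; see \cite{kajikiya,NN}. These results serve only to define $u_\alpha$ and $w$, and the uniqueness plays no role in our proofs. Radial functions are written as functions of the radius.

\begin{theorem}\label{main}
Let $N\ge3$, $p>1$ and $m\ge1$, and set
\begin{equation}\label{valpha}
v_\alpha(t):=\left(\frac{2}{\alpha+2}\right)^{\frac{2}{p-1}}u_\alpha\big(t^{\frac{2}{\alpha+2}}\big),\qquad t\in[0,1].
\end{equation}
Then $v_\alpha\in C^2([0,1])$, and there are $C,\alpha_0>0$, depending only on $N$, $p$ and $m$, such that
\[
\|v_\alpha-w\|_{C^2([0,1])}\le \frac{C}{\alpha}\qquad\forall\,\alpha\ge\alpha_0 .
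\]
\end{theorem}

In particular, $v_\alpha\to w$ in $C^1([0,1])\cap C^2([\varepsilon,1])$ for every $\varepsilon\in(0,1)$, which is the main theorem of Leite da Silva and Moreira dos Santos \cite[Theorem 1.1]{LM}. The rate cannot be improved; see Remark \ref{sharp}.

\begin{remark}
The profile of the positive radial solution was studied by Byeon and Wang \cite{BW}. For general $m$ we know of two earlier arguments.
\begin{enumerate}[(i)]
\item The proof in \cite{LM} starts from a Nehari characterization of the energy of $u_\alpha$ and from two-sided estimates for this energy. A blow-up argument then bounds $\|v_\alpha\|_\infty$, and further estimates bound the first zero and the local extrema from below. The conclusion comes from compactness and from the uniqueness of $w$.
\item K\"ubler and Weth \cite[Proposition 1.1]{KW} had obtained uniform convergence in a logarithmic variable. They apply the implicit function theorem in exponentially weighted spaces, after proving uniqueness and nondegeneracy for the limit problem and a Fredholm property for its linearization. Their branch of solutions is $C^1$ in the parameter $\frac{N-2}{N+\alpha}$, so the order $1/\alpha$, in their norm, is implicit in their work.
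\end{enumerate}
\end{remark}

None of these steps is needed here. The difficulty in \cite{LM} is that the value $v_\alpha(0)$ is unknown. We use the scaling of the equation to make it equal to $w(0)$, so that the unknown becomes the position of the $m$-th zero. The two functions then solve nearby initial value problems and Gronwall's inequality compares them. Since the zeros of $w$ are simple, the $m$-th zero tends to $1$, and the scaling that was applied tends to the identity.

The tools are classical. The change of variables \eqref{valpha}, which trades the weight for a fractional dimension, is taken from \cite[Proposition 4.2]{CG} and \cite{cowan,GGN}, and it is also the one used in \cite{LM}. Combining scaling with the initial value problem is the usual way of proving uniqueness of radial solutions for pure powers; see, for instance, \cite[Proposition 1]{FN} and \cite[Section 2]{KW}. What we add is the observation that the quantitative form of this argument proves the whole theorem.

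Estimates on the zeros, the extrema and the energy, which in \cite{LM} lead up to the convergence of $v_\alpha$, now follow from it. Let $r_{1,\alpha}<\dots<r_{m,\alpha}=1$ and $t_1<\dots<t_m=1$ be the zeros of $u_\alpha$ and of $w$, put $r_{0,\alpha}=t_0=0$, and let $\omega_{N-1}$ be the area of $\partial B^N$.

\begin{corollary}\label{cor}
Let $i\in\{1,\dots,m\}$ and $R_0\in(0,1)$. As $\alpha\to\infty$,
\begin{enumerate}[(i)]
\item $\alpha(1-r_{i,\alpha})=-2\log t_i+O(1/\alpha)$;
\item $\big(\frac{2}{\alpha+2}\big)^{\frac{2}{p-1}}u_\alpha(x)=w(0)+O(1/\alpha)$, uniformly for $|x|\le R_0$;
\item $\big(\frac{2}{\alpha+2}\big)^{\frac{2}{p-1}}\max_{[r_{i-1,\alpha},r_{i,\alpha}]}|u_\alpha|=\max_{[t_{i-1},t_i]}|w|+O(1/\alpha)$;
\item $\big(\frac{2}{\alpha+2}\big)^{\frac{p+3}{p-1}}\int_{B^N}|\nabla u_\alpha|^2=\frac{\omega_{N-1}}{2\pi}\int_{B^2}|\nabla w|^2+O(1/\alpha)$.
\end{enumerate}
\end{corollary}

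Items (i)--(iii) are quantitative forms of \cite[Theorem 1.6]{LM}. For $m=1$, item (iv) is the limit from which the asymptotics of the best radial Sobolev constant are derived in \cite[Theorem 1.8]{LM}. The applications of the profile to Morse indices given in \cite{LM} are not discussed here.

Section \ref{sec:integral} rewrites both problems as one integral equation and records its basic properties. Theorem \ref{main} is proved in Section \ref{sec:main}, and Corollary \ref{cor} in Section \ref{sec:cor}.

\section{The integral equation and its scaling}\label{sec:integral}

Set
\[
f(s):=|s|^{p-1}s,\qquad q:=\frac{2}{p-1},\qquad \kappa:=\frac{\alpha+2}{2},\qquad M_\alpha:=\frac{N+\alpha}{\kappa}=2+\frac{N-2}{\kappa},
\]
and note that $f(\lambda^q s)=\lambda^{q+2}f(s)$ for $\lambda>0$. Given a real number $M\ge2$ and a continuous function $y$ on $[0,1]$ or on $[0,\infty)$, define
\[
A_M[y](t):=\int_0^1\sigma^{M-1}f\big(y(\sigma t)\big)\,d\sigma .
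\]
We say that $y$ solves \eqref{E} if it is differentiable for $t>0$ and there
\begin{equation}\label{E}
y'(t)=-t\,A_M[y](t). \tag{$E_M$}
\end{equation}
Equivalently, $t^{M-1}y'(t)=-\int_0^t s^{M-1}f(y(s))\,ds$. Differentiating this identity gives
\begin{equation}\label{second}
y''=-\frac{M-1}{t}\,y'-f(y)=(M-1)A_M[y]-f(y),\qquad t>0.
\end{equation}
The last expressions in \eqref{E} and \eqref{second} are continuous up to $t=0$. Hence solutions are of class $C^2$ up to the origin, and $y'$, $y''$ are given by these expressions at $t=0$ as well.

\begin{lemma}\label{change}
On $[0,1]$, $w$ solves $(E_2)$ and $v_\alpha$ solves $(E_{M_\alpha})$.
\end{lemma}

\begin{proof}
Integrating \eqref{L} over the disc of radius $t$ gives $(E_2)$. Integrating \eqref{P} over the ball of radius $r$ gives
\[
r^{N-1}u_\alpha'(r)=-\int_0^r\rho^{N+\alpha-1}f(u_\alpha(\rho))\,d\rho .
\]
Put $t=r^\kappa$ and $s=\rho^\kappa$. Since $u_\alpha(r)=\kappa^q v_\alpha(t)$, the left side equals $\kappa^{q+1}t^{M_\alpha-1}v_\alpha'(t)$, while the right side equals $-\kappa^{q+1}\int_0^t s^{M_\alpha-1}f(v_\alpha(s))\,ds$.
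\end{proof}

\begin{lemma}\label{basic}
Let $y$ solve \eqref{E} on $[0,1]$, with $y(0)>0$. Then $y$ extends to a solution on $[0,\infty)$, with $|y|\le y(0)$ and with only simple zeros. Moreover, $t\mapsto\lambda^q y(\lambda t)$ solves \eqref{E} for every $\lambda>0$.
\end{lemma}

\begin{proof}
For $t>0$, the first equality in \eqref{second} is a regular differential equation with a locally Lipschitz nonlinearity, and along its solutions
\[
\Big(\frac{(y')^2}{2}+\frac{|y|^{p+1}}{p+1}\Big)'=-\frac{M-1}{t}\,(y')^2\le0 .
\]
As $y'(0)=0$, it follows that $|y|\le y(0)$ and that $y'$ is bounded. So $y$ continues to $[0,\infty)$, and integrating $(t^{M-1}y')'=-t^{M-1}f(y)$ shows that it still solves \eqref{E}. A double zero would force $y\equiv0$, by uniqueness for the Cauchy problem. The last assertion is immediate from $f(\lambda^q s)=\lambda^{q+2}f(s)$.
\end{proof}

From now on $w$ and $v_\alpha$ are extended in this way. Each has exactly $m$ zeros in $[0,1]$, the last one being $1$.

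\section{Proof of Theorem \ref{main}}\label{sec:main}

Constants, including those in $O(\cdot)$, depend only on $N$, $p$ and $m$. Let $a:=w(0)$, let $K:=p(2a)^{p-1}$ be the Lipschitz constant of $f$ on $[-2a,2a]$, and set
\begin{equation}\label{delta}
\delta_\alpha:=\int_0^1\big(\sigma-\sigma^{M_\alpha-1}\big)\,d\sigma=\frac{N-2}{2(N+\alpha)} .
\end{equation}
Since $0\le\sigma^{M_\alpha-1}\le\sigma\le1$ in this integral and $|w|\le a$, every continuous $y$ with $|y|\le2a$ on $[0,t]$ satisfies
\begin{equation}\label{key}
\big|A_{M_\alpha}[y](t)-A_2[w](t)\big|\le K\max_{[0,t]}|y-w|+a^p\delta_\alpha .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Define $\tau_\alpha>0$ and $y_\alpha$ by
\[
\tau_\alpha^{\,q}=\frac{v_\alpha(0)}{a},\qquad v_\alpha(t)=\tau_\alpha^{\,q}\,y_\alpha(\tau_\alpha t),\quad t\ge0 .
\]
By Lemmas \ref{change} and \ref{basic}, $y_\alpha$ solves $(E_{M_\alpha})$ on $[0,\infty)$ and $|y_\alpha|\le y_\alpha(0)=a$. Its $m$-th zero is $\tau_\alpha$.

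\medskip\noindent\textbf{Step 1: $y_\alpha$ is close to $w$.}
The function $z_\alpha:=y_\alpha-w$ vanishes at $0$, so $\max_{[0,t]}|z_\alpha|\le\int_0^t|z_\alpha'|$. Subtracting $(E_2)$ from $(E_{M_\alpha})$ and using \eqref{key}, we get
\[
|z_\alpha'(t)|\le 2K\int_0^t|z_\alpha'(s)|\,ds+2a^p\delta_\alpha,\qquad t\in[0,2].
\]
By Gronwall's inequality, $|z_\alpha'|\le2a^pe^{4K}\delta_\alpha$ on $[0,2]$. Therefore
\begin{equation}\label{close}
\|z_\alpha\|_{C^1([0,2])}=O(1/\alpha).
\end{equation}

\medskip\noindent\textbf{Step 2: $\tau_\alpha$ is close to $1$.}
The zeros $t_1<\dots<t_m=1$ of $w$ are simple. Hence there are $\eta,c>0$ such that the intervals $I_i:=(t_i-\eta,t_i+\eta)$ are disjoint and contained in $(0,2)$, and
\[
|w'|\ge c\ \ \text{on each } I_i,\qquad |w|\ge c\ \ \text{on } J:=[0,1+\eta]\setminus(I_1\cup\dots\cup I_m).
\]
For large $\alpha$, \eqref{close} shows that $y_\alpha$ is strictly monotone on each $I_i$ and has the sign of $w$ on $J$, which contains the endpoints of the $I_i$. So $y_\alpha$ has exactly one zero in each $I_i$, and no other zero in $[0,1+\eta]$. Its $m$-th zero $\tau_\alpha$ thus lies in $I_m$, and
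\begin{equation}\label{tau}
c\,|\tau_\alpha-1|\le|w(\tau_\alpha)-w(1)|=|z_\alpha(\tau_\alpha)|=O(1/\alpha).
\end{equation}

\medskip\noindent\textbf{Step 3: back to $v_\alpha$.}
By \eqref{close} and \eqref{tau}, uniformly for $t\in[0,1]$,
\[
v_\alpha(t)-w(t)=(\tau_\alpha^{\,q}-1)\,y_\alpha(\tau_\alpha t)+z_\alpha(\tau_\alpha t)+\big(w(\tau_\alpha t)-w(t)\big)=O(1/\alpha).
\]
In particular $|v_\alpha|\le2a$ on $[0,1]$ for large $\alpha$, and \eqref{key} gives $D_\alpha:=A_{M_\alpha}[v_\alpha]-A_2[w]=O(1/\alpha)$ there. Finally, by \eqref{E} and \eqref{second},
\begin{align*}
v_\alpha'-w'&=-t\,D_\alpha,\\
v_\alpha''-w''&=(M_\alpha-1)D_\alpha+(M_\alpha-2)A_2[w]-\big(f(v_\alpha)-f(w)\big),
\end{align*}
and both right sides are $O(1/\alpha)$, uniformly on $[0,1]$.
\end{proof}

\begin{remark}\label{sharp}
Since $v_\alpha(1)=w(1)=0$, evaluating \eqref{second} at $t=1$ gives
\[
(v_\alpha-w)''(1)+(M_\alpha-1)(v_\alpha-w)'(1)=-\frac{2(N-2)}{\alpha+2}\,w'(1).
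\]
As $w'(1)\ne0$ and $M_\alpha\le N$, the norm $\|v_\alpha-w\|_{C^2([0,1])}$ is also bounded from below by a positive multiple of $1/\alpha$ for large $\alpha$.
\end{remark}

\section{Zeros, local extrema and energy: proof of Corollary \ref{cor}}\label{sec:cor}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
\textbf{Part (i).} The estimate \eqref{tau}, applied in $I_i$ instead of $I_m$, shows that the $i$-th zero of $y_\alpha$ is $t_i+O(1/\alpha)$. Dividing by $\tau_\alpha$, we find that the $i$-th zero of $v_\alpha$ satisfies $t_{i,\alpha}=t_i+O(1/\alpha)$. Hence
\[
r_{i,\alpha}=\exp\big(\kappa^{-1}\log t_{i,\alpha}\big)=1+\frac{2\log t_i}{\alpha}+O(1/\alpha^2).
\]

\medskip\noindent\textbf{Part (ii).} For $|x|\le R_0$, Theorem \ref{main} gives
\[
\kappa^{-q}u_\alpha(x)=v_\alpha(|x|^\kappa)=w(0)+O(R_0^{\,\kappa})+O(1/\alpha),
\]
and $R_0^{\,\kappa}$ decays exponentially in $\alpha$.

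\medskip\noindent\textbf{Part (iii).} The left side is the maximum of $|v_\alpha|$ on $[t_{i-1,\alpha},t_{i,\alpha}]$, where $t_{0,\alpha}:=0$. The claim follows because $v_\alpha-w$ and $t_{j,\alpha}-t_j$ are $O(1/\alpha)$ and $w$ is Lipschitz.

\medskip\noindent\textbf{Part (iv).} By the substitution $t=r^\kappa$, Theorem \ref{main} and \eqref{delta},
\[
\kappa^{-2q-1}\int_0^1|u_\alpha'|^2r^{N-1}\,dr=\int_0^1|v_\alpha'|^2t^{M_\alpha-1}\,dt=\int_0^1|w'|^2\,t\,dt+O(1/\alpha).
\]
It remains to multiply by $\omega_{N-1}$ and to note that $2q+1=\frac{p+3}{p-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} J. Byeon and Z.-Q. Wang, \emph{On the H\'enon equation: asymptotic profile of ground states, I}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23} (2006), 803--828.

\bibitem{cowan} C. Cowan, \emph{Supercritical elliptic problems on a perturbation of the ball}, J. Differential Equations \textbf{256} (2014); arXiv:1302.0364.

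\bibitem{CG} C. Cowan and N. Ghoussoub, \emph{Estimates on pull-in distances in microelectromechanical systems models and other nonlinear eigenvalue problems}, SIAM J. Math. Anal. \textbf{42} (2010); arXiv:0903.4464.

\bibitem{FN} P. Figueroa and S. L. N. Neves, \emph{Nonradial solutions for the H\'enon equation close to the threshold}, Adv. Nonlinear Stud. \textbf{19} (2019); arXiv:1708.09112.

\bibitem{GGN} F. Gladiali, M. Grossi and S. L. N. Neves, \emph{Nonradial solutions for the H\'enon equation in $\R^N$}, Adv. Math. \textbf{249} (2013), 1--36.

\bibitem{henon} M. H\'enon, \emph{Numerical experiments on the stability of spherical stellar systems}, Astronom. Astrophys. \textbf{24} (1973), 229--238.

\bibitem{kajikiya} R. Kajikiya, \emph{Sobolev norms of radially symmetric oscillatory solutions for superlinear elliptic equations}, Hiroshima Math. J. \textbf{20} (1990), 259--276.

\bibitem{KW} J. K\"ubler and T. Weth, \emph{Spectral asymptotics of radial solutions and nonradial bifurcation for the H\'enon equation}, Discrete Contin. Dyn. Syst. \textbf{40} (2020); arXiv:1901.00453.

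\bibitem{LM} W. Leite da Silva and E. Moreira dos Santos, \emph{Asymptotic profile and Morse index of the radial solutions of the H\'enon equation}, J. Differential Equations \textbf{287} (2021); arXiv:2101.05871. Theorem numbers refer to the arXiv version of January 2021.

\bibitem{nagasaki} K. Nagasaki, \emph{Radial solutions for $\Delta u+|x|^l|u|^{p-1}u=0$ on the unit ball in $\R^n$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{36} (1989), 211--232.

\bibitem{NN} W.-M. Ni and R. D. Nussbaum, \emph{Uniqueness and nonuniqueness for positive radial solutions of $\Delta u+f(u,r)=0$}, Comm. Pure Appl. Math. \textbf{38} (1985), 67--108.

\bibitem{SSW} D. Smets, J. Su and M. Willem, \emph{Non-radial ground states for the H\'enon equation}, Commun. Contemp. Math. \textbf{4} (2002), 467--480.

\end{thebibliography}

\end{document}
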